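\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Bosonic formulas via partial fractions]
{Bosonic formulas for $\slh$ coinvariants via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Jimbo--Miwa--Mukhin bosonic formula for
the characters of $\slh$ coinvariants, without computing its terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer, and consider the integrable $\slh$ module of
level $k$ with highest weight $l$. Its quotient by the images of the
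generators $e_i$, $i\ge0$, is a bigraded space of coinvariants. Feigin,
Kedem, Loktev, Miwa and Mukhin investigated such spaces in \cite{FKLMM1},
\cite{FKLMM2}, \cite{FKLMM3}. They found a fermionic formula for the
character. They also expressed it through a vector of series
$\chi=(\chi_{i,l}(q,z_1,z_2))$ determined by a $q$-difference equation,
which is recalled in Section \ref{sec:eq}.

Jimbo, Miwa and Mukhin split the right hand side of this equation into five
operators $A,B,C,D,E$, one for each vertex of a pentagon. Set
\[
F=B+D+E,\qquad L=(C+D)DF.
\]
Their main result \cite[Theorem 6.1]{JMM} is the bosonic formula
\begin{equation}\label{formula}
\chi=\sum_{n,m,s\ge0}D^n\bigl(A^mB+CA^mB+E^{m+1}+CA^mDF+A^{m+1}DF\bigr)L^sv_\infty ,
\end{equation}
where $v_\infty$ is an explicit vector fixed by $A+B$. Some products of the
five operators have zero denominators, and it is part of the result that
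those in \eqref{formula} are defined.

The proof in \cite{JMM} rests on two computations, whose details are omitted
there. First, every term is evaluated by induction on $n,m,s$ and Jackson's
${}_6\Phi_5$ sum, which gives 18 families of products. Then 36 families of
cancellations are checked on these products. The simpler bosonic formula for
admissible partitions \cite{FJLMM1} was later interpreted through affine Weyl
group reflections \cite{FJLMM2}, and Makhlin \cite{M} reproved it by Brion's
theorem. For \eqref{formula} we know of no proof besides the original one.

In this paper we prove \eqref{formula} without the 18 product formulas and
without Jackson's sum. The operators act on combinations of triples
$[P,Q,R]$ of monomials. To a combination in which only one entry varies we
attach a sum of simple fractions in an auxiliary variable, that is, a
discrete Cauchy transform. Up to a shift, each of the three factors of $L$
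multiplies this transform by a rational function (Lemma \ref{transform}).
Consequently the combinations with zero transform give three spaces, one for
each entry, which $D$ maps cyclically into one another. One of them is killed
by $A$ and $C$, and another by $B$ and $E$. This removes the index $n$ from
the problem. Three cancellations remain, and all three come from
$(A+B)v_\infty=v_\infty$ (Lemma \ref{three}). The proof is completed in
Theorem \ref{main}.

From \cite{JMM} we keep the plan of checking the difference equation and
appealing to uniqueness, as well as the groupings $A+C$, $C+D$, $B+D+E$ of
their summation graph. The preliminary Lemmas \ref{unique}, \ref{split} and
\ref{stable} are versions of their Lemmas 2.1, 4.1 and 7.1, and are proved
again here. The transform was suggested by reading their identity (7.1) as a
partial fraction expansion. The only $q$-series result we quote is Euler's
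identity \cite[Corollary 2.2]{An},
\begin{equation}\label{euler}
\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q)_j}=(q)_\infty,
\qquad\text{where }(a)_n=\prod_{j=0}^{n-1}(1-q^ja).
\end{equation}

\section{The difference equation}\label{sec:eq}

We abbreviate
\[
z=z_2,\qquad t=z_1z_2,\qquad u=z_1z_2^2 .
\]
Let $\cR$ be the ring of power series in $q,z$ over
$\mathbb C((z_1^{-1}))$, with the topology given by the powers of the ideal
$\fm=(q,z)$. Let $S$ be the substitution $z\mapsto qz$, so that $St=qt$ and
$Su=q^2u$. For $0\le i\le l\le k$ and $0\le i'\le l'\le k$ put
\[
M_{i,l}^{i',l'}=
\begin{cases}
(qt)^{l'-i'}z^i&\text{if } l-i\le i'\le l'\le k-i,\\
(qt)^{l'-l+i}z^i&\text{if } i'<l-i\le l'\le k-i,\\
0&\text{otherwise.}
\end{cases}
\]
The vector $\chi$ has components in $\cR$ and is defined by
\begin{equation}\label{diff}
\chi=M\,S\chi,\qquad \chi_{i,l}\big|_{z=0}=\delta_{i,0}\delta_{l,0}.
\end{equation}

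\begin{lemma}\label{unique}
There is at most one solution of \eqref{diff}.
\end{lemma}

\begin{proof}
The difference $\eta$ of two solutions is divisible by $z$. If it is
divisible by $q^Nz$, then $\eta=MS\eta$ is divisible by $q^{N+1}z$.
Hence $\eta=0$.
\end{proof}

\section{The extremal operators}

A \emph{triple} is a symbol $\tau=[P,Q,R]$, where $P,Q,R$ are monomials in
$q,z_1,z_2$ with non-negative exponents. Its \emph{coordinates} are
\[
x_1=zP/R,\qquad x_2=R/Q,\qquad x_3=tQ/P,\qquad\text{so that } x_1x_2x_3=u.
\]
Let $V$ be the $\fm$-adic completion of the free $\cR$-module on the triples.
A vector $f\tau\in V$ is called \emph{simple}, with \emph{scalar part} $f$.
The rule $\overline\tau_{i,l}=P^{k-l}Q^{l-i}R^i$ extends to a continuous
linear map $\psi\mapsto\overline\psi$ on $V$. Formula \eqref{formula} is read
through this map.

The extremal operators of \cite{JMM} are $G(f\tau)=S(c_Gf\,\tau_G)$, with
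$c_G$ and $\tau_G$ as in the table below. The coordinates of the new triple
$S\tau_G$ are obtained by applying $S$ to the last column.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
G&c_G&\tau_G&\text{coordinates before }S\\ \hline
A&\dfrac1{(1-x_2)(1-x_3)}&[P,Q,zP/q]&(1,\ x_1x_2/q,\ x_3/q)\\
B&\dfrac{1-x_3/t}{(1-z/x_1)(1-1/x_2)(1-x_3)}&[P,R,zP/q]&(1,\ x_1/q,\ x_2x_3/q)\\
C&\dfrac1{(1-x_2)(1-1/x_3)}&[tQ,Q,zP/q]&(x_3,\ x_1x_2/q,\ 1/q)\\
D&\dfrac{1-1/t}{(1-1/x_2)(1-x_2/t)(1-1/x_3)}&[tQ,R,zP/q]&(x_3,\ x_1/q,\ x_2/q)\\
E&\dfrac1{(1-x_1/z)(1-t/x_2)}&[R,R,zP/q]&(z/x_1,\ x_1/q,\ t/q)
\end{array}
\]
The operator $G$ is \emph{defined} on $f\tau$ if every factor in the
denominator of $Sc_G$ is $1-X^{\pm1}$, where $X$ is a monomial in $\fm$ or a
negative power of $z_1$. One then expands in powers of $X$.

Put $\cX=\{q^{-a},\,q^az,\,q^at,\,q^au\mid a\ge1\}$. We call a triple
\emph{regular} if
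\[
x_1\in\cX\cup\{1\},\qquad x_2\in\cX,\qquad x_3\in\cX\cup\{t\}.
\]
A vector is regular if all the triples occurring in it are.

\begin{lemma}\label{split}
On a regular triple all five operators are defined, $Sc_G\in\cR$, and
$Sc_D\in\fm$. The operators therefore extend additively and continuously to
regular vectors $\psi$. We have
$M\,S\overline\psi=\overline{(A+B+C+D+E)\psi}$.
\end{lemma}

\begin{proof}
The monomials in the denominators are $S(x_1/z)$, $Sx_2$, $S(x_2/t)$, $Sx_3$
and their inverses. For $x\in\cX$, either $Sx$, $S(x/z)$, $S(x/t)$ all lie in
$\fm$, or all their inverses do. The values $x_1=1$ and $x_3=t$ give
$(qz)^{-1}$ and $qt$. So the operators are defined. For a monomial $X\in\fm$
we have $1/(1-X)\in1+\fm$ and $1/(1-X^{-1})\in\fm$. The claims about $Sc_G$
now follow from
\begin{equation}\label{BD}
c_B=\frac1{1-x_3}\Bigl(\frac1{1-z/x_1}-\frac1{1-x_2}\Bigr),\qquad
c_D=\frac1{1-1/x_3}\Bigl(\frac1{1-x_2/t}-\frac1{1-x_2}\Bigr).
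\end{equation}
Let $a=k-l$, $b=l-i$, and let $h_a$ be the complete symmetric polynomial.
The two cases in the definition of $M$ give
\[
(MS\overline\tau)_{i,l}=S\Bigl((zP/q)^i\Bigl(R^b\,h_a(P,tQ,R)
+\frac{Q^b-R^b}{1-R/Q}\,h_a(P,tQ)\Bigr)\Bigr).
\]
Substitute $h_a(y_1,y_2,\dots)=\sum_jy_j^a/\prod_{j'\ne j}(1-y_{j'}/y_j)$.
By \eqref{BD}, the coefficients of $P^aQ^b$, $P^aR^b$, $(tQ)^aQ^b$,
$(tQ)^aR^b$, $R^aR^b$ in the inner bracket are $c_A,c_B,c_C,c_D,c_E$.
\end{proof}

The vector in \eqref{formula} is $v_\infty=\sum_{n\ge1}f_nv_n$, where
\begin{equation}\label{vinf}
v_n=[1,q^nz,z],\qquad
f_n=\frac{(-1)^{n-1}q^{n(n-1)/2}(1-q^{2n}u)}
{(q)_\infty(q^{n+1}u)_\infty(q)_{n-1}(1-q^nz)} .
\end{equation}
It is regular, since $v_n$ has coordinates $(1,q^{-n},q^nu)$.

\begin{lemma}\label{stable}
We have $(A+B)v_\infty=v_\infty=\sum_{m\ge0}A^mBv_\infty$.
\end{lemma}

\begin{proof}
The table gives $A(f_nv_n)=f_{n+1}v_{n+1}$. Since
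$1-q^{2n}u=(1-q^n)+q^n(1-q^nu)$, it also gives
\[
B(f_nv_n)=S\Bigl(\frac{b_{n-1}-b_n}{(q)_\infty(1-z)}\Bigr)v_1,\qquad
b_n=\frac{(-1)^nq^{n(n+1)/2}}{(q)_n(q^{n+1}u)_\infty}.
\]
The sum over $n$ telescopes to $Bv_\infty=f_1v_1$. Both equalities follow.
\end{proof}

A \emph{$P$-line} is a set $[*,Q,R]$ of triples with the last two entries
fixed. We define $Q$-lines $[P,*,R]$ and $R$-lines $[P,Q,*]$ in the same way.
A vector lies on a line if all its triples do. Put $P_s=q^{3s^2}u^s$ and
\[
R_s=zSP_s=q^{2s}zP_s,\qquad Q_s=SR_s=q^{4s+1}zP_s,\qquad
\text{so that } S(tQ_s)=P_{s+1}.
\]
Let $\phi$ be any combination of the $v_n$. The third column of the table
shows, by induction on $s$, that
\begin{equation}\label{lines}
\begin{aligned}
L^s\phi&\ \text{ lies on }[P_s,*,R_s],&&\text{where }x_1=q^{-2s},\\
FL^s\phi&\ \text{ lies on }[*,Q_s,R_s],&&\text{where }x_2=q^{-2s-1},\\
DFL^s\phi&\ \text{ lies on }[P_{s+1},Q_s,*],&&\text{where }x_3=q^{-2s-2}.
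\end{aligned}
\end{equation}
Each of $B,E$ sends a whole $Q$-line to one triple, and each of $A,C$ does so
for an $R$-line. Hence the following vectors are simple. With $N=2s+m+1$,
their coordinates are
\begin{equation}\label{list}
\begin{aligned}
A^mBL^s\phi&:\ (1,q^{-N},q^Nu),&\qquad
A^{m+1}DFL^s\phi&:\ (1,q^{N+2}u,q^{-N-2}),\\
E^{2m+1}L^s\phi&:\ (q^Nz,q^{-N},t),&
E^{2m+2}L^s\phi&:\ (q^{-N},q^Nz,t).
\end{aligned}
\end{equation}
These statements concern only the triples. The next lemma shows that the
scalar parts make sense.

\begin{lemma}\label{defined}
All triples met in forming the terms of \eqref{formula} are regular. Thus all
the terms are defined, and their sum converges to a regular vector.
\end{lemma}

\begin{proof}
Both $S(\cX\cup\{t\})$ and $q^{-1}S(\cX\cup\{1\})$ are contained in $\cX$.
Using $x_1x_2=u/x_3$, we deduce:
\begin{itemize}
\item[$(*)$] $D$ sends a regular triple to a triple with all coordinates in
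$\cX$. So does $C$, provided that $x_3=q^{-a}$ or $x_3=q^au$.
\end{itemize}
Each application of $A$, $B$ or $E$ in \eqref{formula}, including those inside
$F$ and $L$, produces a triple from \eqref{list}, and these are regular. The
operator $C$ is applied only to $DFL^s\phi$ and to the vectors in the first row
of \eqref{list}, where $(*)$ applies. This proves regularity.

We have $Sc_A\in\fm$ on the first row of \eqref{list}, $Sc_E\in\fm$ on its last
entry, and always $Sc_D\in\fm$. So the summand with indices $n,m,s$ has
coefficients in $\fm^{n+s+\lfloor m/2\rfloor}$.
\end{proof}

\section{Summation along lines}

Let $\xi$ be a new variable. We let $S$ fix $\xi$, and write $U$ for the
substitution $z\mapsto qz$, $\xi\mapsto q\xi$. To each triple we attach the
fractions
\[
\theta_P=\frac{qx_3}{\xi-x_1-qx_3},\qquad
\theta_Q=\frac{x_2(x_3/t-1)}{\xi-x_2-x_3},\qquad
\theta_R=\frac{1-x_1}{\xi-x_1-x_2}.
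\]
Let $J$ be one of the letters $P,Q,R$. The \emph{transform} of a finite sum
$\psi=\sum f_\tau\tau$ on a $J$-line is
\[
\Theta_J\psi=\sum_\tau f_\tau\,\theta_J|_\tau .
\]
It is a rational function of $\xi$ over the fraction field of $\cR$.

Put $p=x_2x_3=u/x_1$ and $\bar p=x_1x_2=u/x_3$. The first is constant on
$Q$-lines and the second on $R$-lines. Note that $p/t=z/x_1$. From the
factorizations
\begin{equation}\label{factor}
1+ab-a-b=(1-a)(1-b),\qquad t+p/t-x_2-x_3=(t-x_2)(1-x_3/t)
\end{equation}
we see that, on regular triples, four of the coefficients are values of these
fractions:
\begin{equation}\label{values}
\begin{aligned}
c_A&=\frac{\theta_R(1+\bar p)}{1-x_3},&\quad
c_C&=\frac{\theta_R(1+\bar p)}{1-1/x_3}&\quad&\text{if }x_1\ne1,\\
c_B&=\frac{\theta_Q(1+p)}{1-p/t},&
c_E&=\frac{\theta_Q(t+p/t)}{1-t/p}&&\text{if }x_3\ne t.
\end{aligned}
\end{equation}
Define
\[
r_Q=\frac{(1-t)p}{(1+p-\xi)(t+p/t-\xi)},\quad
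r_P=\frac{1-t}{(1-x_2)(1-t/x_2)},\quad
r_R=\frac{(1-t)z}{(1-x_3)(1+\bar p-\xi)}.
\]
The function $r_J$ is the same for all triples of a $J$-line.

\begin{lemma}\label{transform}
For a finite regular vector $\psi$ we have
\begin{align}
\Theta_PF\psi&=S(r_Q\,\Theta_Q\psi)&&\text{if $\psi$ lies on a $Q$-line},\label{T1}\\
\Theta_RD\psi&=U(r_P\,\Theta_P\psi)&&\text{if $\psi$ lies on a $P$-line},\label{T2}\\
\Theta_Q(C+D)\psi&=U(r_R\,\Theta_R\psi)&&\text{if $\psi$ lies on an $R$-line},\label{T3}\\
\Theta_Q(A+B)\psi&=U\Bigl(\frac{\Theta_Q\psi}{1+u-\xi}\Bigr)
&&\text{if $\psi$ lies on a $Q$-line with $x_1=1$},\label{T4}\\
\Theta_P(A+C)\psi&=0&&\text{if $\psi$ is simple}.\label{T5}
\end{align}
\end{lemma}

\begin{proof}
By the table, each vector on the left lies on a line of the required kind. We
may take $\psi$ to be a single triple. After the outer $S$ or $U$ is removed,
the five claims read
\begin{gather*}
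\frac{p\,c_B}{\xi-1-p}+\frac{x_2\,c_D}{\xi-x_2-x_3}+\frac{t\,c_E}{\xi-t-p/t}
=r_Q\theta_Q,\\
\frac{q(1-x_3)\,c_D}{\xi-x_1-qx_3}=r_P\theta_P,\\
\frac{\bar p\,(1/t-1)\,c_C}{\xi-1-\bar p}+\frac{x_1(x_2/t-1)\,c_D}{\xi-x_1-x_2}
=r_R\theta_R,\\
c_A\theta_Q+\frac{(z-1)\,c_B}{\xi-1-u}=\frac{\theta_Q}{1+u-\xi}\qquad(x_1=1),\\
x_3c_A+c_C=0 .
\end{gather*}
We check them for generic $x_1,x_2,x_3,t$, with $z=x_1x_2x_3/t$. The last is
clear, and the second follows from $c_D=(t-1)p\,c_A/(t-x_2)$. The other three
are the partial fraction expansions in $\xi$ of their right hand sides.
Indeed, by \eqref{factor} and \eqref{values}, the residues of $r_Q\theta_Q$
are $pc_B$, $x_2c_D$, $tc_E$. In the third identity both sides have residues
$-(1-t)zc_A$ and $(1-t)zc_A$. In the fourth both have residues
$x_2(x_3/t-1)c_A$ and $-\theta_Q(1+u)$.
\end{proof}

Consider the finite regular vectors $\psi$ on $J$-lines such that
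$\Theta_J\psi=0$ and $\theta_J\neq0$ at each triple of $\psi$. The latter
condition means $x_3\ne t$ for $J=Q$, means $x_1\ne1$ for $J=R$, and is empty
for $J=P$. Let $K_J\subset V$ be the closure of the span of these vectors.

\begin{corollary}\label{kernels}
The operators $B,E$ vanish on $K_Q$, and $A,C$ vanish on $K_R$. Moreover
\[
DK_Q\subset K_P,\qquad DK_P\subset K_R,\qquad DK_R\subset K_Q .
\]
\end{corollary}

\begin{proof}
By continuity it suffices to treat the spanning vectors. Each of $B,E$
collapses a $Q$-line to one triple, and by \eqref{values} the resulting scalar
part is zero when the transform is. The same holds for $A,C$ on an $R$-line.
Thus $D=F$ on $K_Q$ and $D=C+D$ on $K_R$. Now apply \eqref{T1}--\eqref{T3}
and $(*)$.
\end{proof}

We next carry the relation \eqref{T4} along the lines \eqref{lines}. Fix $n$,
and put $\phi=f_nv_n$ and $\phi'=(A+B)\phi$. The vector $\phi'$ is a
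combination of $v_1$ and $v_{n+1}$. Set
\[
g_{3s}=\Theta_QL^s\phi,\qquad g_{3s+1}=\Theta_PFL^s\phi,\qquad
g_{3s+2}=\Theta_RDFL^s\phi,
\]
and define $g_j'$ in the same way from $\phi'$. By Lemma \ref{transform}, both
sequences satisfy $g_{j+1}=W_j(r_jg_j)$, where $W_j=S$ if $3\mid j$ and
$W_j=U$ otherwise. Here, with $\Delta_s=1+q^{2s}u-\xi$,
\begin{gather*}
r_{3s}=\frac{(1-t)q^{2s}u}{(t+q^{2s}z-\xi)\Delta_s},\qquad
r_{3s+1}=\frac{1-t}{(1-q^{-2s-1})(1-q^{2s+1}t)},\\
r_{3s+2}=\frac{(1-t)z}{(1-q^{-2s-2})\Delta_{s+1}} .
\end{gather*}

\begin{lemma}\label{shift}
Let $\kappa_j=q^j(1-q^{j+1}t)/(1-qt)$. Then $Ug_j=\rho_jg_j'$, where
\[
\rho_{3s}=\kappa_{2s}\,U\Delta_s,\qquad
\rho_{3s+1}=\kappa_{2s+1}\,\Delta_{s+1},\qquad
\rho_{3s+2}=\kappa_{2s+1}\,U\Delta_{s+1}.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is \eqref{T4}. As $U$ commutes with $W_j$, the induction step
amounts to $\rho_{j+1}=W_j\bigl(\rho_j\,U(r_j)/r_j\bigr)$. For
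$j=3s,\,3s+1,\,3s+2$ the argument of $W_j$ equals
\[
q^{2s+1}\frac{1-q^{2s+1}t}{1-t}\Delta_s,\qquad
q^{2s+1}\frac{1-q^{2s+1}t}{1-t}\Delta_{s+1},\qquad
q^{2s+2}\frac{1-q^{2s+2}t}{1-t}\Delta_{s+1}.
\]
Apply $S$, $U$, $U$ respectively, and use $S\Delta_s=\Delta_{s+1}$.
\end{proof}

\section{Cancellation}

Write $\lambda_s=L^sv_\infty$ and $\nu_s=DFL^sv_\infty$. Each of the three
cases of Lemma \ref{shift} yields one cancellation.

\begin{lemma}\label{three}
For all $m,s\ge0$ we have
\begin{enumerate}
\item[(a)] $A^m(B\lambda_{s+1}+A\nu_s)\in K_Q$,
\item[(b)] $CA^m(B\lambda_s+\nu_s)\in K_R$,
\item[(c)] $E^{2m}(E\lambda_s+E^2\lambda_s)\in K_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{stable}, summing either $\phi$ or $\phi'$ over $n$ gives
$v_\infty$. So it is enough to show that each of
\[
A^m(BL^{s+1}\phi+ADFL^s\phi'),\qquad CA^m(BL^s\phi'+DFL^s\phi),\qquad
E^{2m}(EL^s\phi'+E^2L^s\phi)
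\]
lies on a line of the right kind and has zero transform. The conditions
$x_3\ne t$ in (a) and $x_1\ne1$ in (b), (c) hold by \eqref{list} and $(*)$.
In each case there are two simple vectors, whose fractions will have the same
pole and opposite residues.

(a) Put $d=2s+2$ and $\xi_0=1+q^du$. For $m=0$ both terms lie on
$[SP_{s+1},*,R_{s+1}]$, with coordinates $(1,q^{-d-1},q^{d+1}u)$ and
$(1,q^{d+1}u,q^{-d-1})$. By \eqref{values} their scalar parts are
$S\bigl(g_{3s+3}(\xi_0)/(1-q^dz)\bigr)$ and
$S\bigl(g'_{3s+2}(\xi_0)/(1-q^{-d})\bigr)$. The residue at the common pole is
therefore
\[
q^{-1}S\Bigl(-q^{-d}g_{3s+3}(\xi_0)+\frac{z(1-q^dt)}{1-q^{-d}}\,g'_{3s+2}(\xi_0)\Bigr).
\]
It vanishes, because Lemma \ref{shift} gives
\[
g_{3s+3}=U(r_{3s+2})\,\rho_{3s+2}\,g'_{3s+2}
=\frac{q^dz(1-q^dt)}{1-q^{-d}}\,g'_{3s+2}.
\]
If the vector $\psi$ with index $m$ has zero transform, then $B\psi=0$ by
Corollary \ref{kernels}. Hence $\Theta_QA\psi=0$ by \eqref{T4}, which is the
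claim for $m+1$.

(b) For a finite regular vector $\psi=\sum f_\tau\tau$ on an $R$-line, put
$\tilde x_3=u/(qx_3)$ and $w(\psi)=\sum x_3f_\tau/(1-x_2)$. The table gives
\[
\Theta_RC\psi=-S\Bigl(\frac{w(\psi)}{\xi-x_3-\tilde x_3}\Bigr),\qquad
w(A\psi)=S\Bigl(\frac{w(\psi)}{q(1-x_3)(1-\tilde x_3)}\Bigr),
\]
the latter whenever $A\psi$ is regular. Call two such vectors $\psi_1,\psi_2$
\emph{opposite} if they have the same entry $Q$, their coordinates $x_3$ have
product $u/q$, and $w(\psi_1)+w(\psi_2)=0$. Both denominators above are
symmetric in $x_3,\tilde x_3$. So for opposite vectors $C(\psi_1+\psi_2)$ lies
on an $R$-line and has zero transform, and $A\psi_1,A\psi_2$ are again opposite.

It remains to see that $\psi_1=BL^s\phi'$ and $\psi_2=DFL^s\phi$ are opposite.
Both have $Q=Q_s$, and their coordinates $x_3$ are $q^{2s+1}u$ and
$q^{-2s-2}$. Put $\xi_1=1+q^{2s}u$. By \eqref{values},
\[
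w(\psi_1)=\frac{q^{2s+1}u}{1-q^{-2s-1}}\,
S\Bigl(\frac{g'_{3s}(\xi_1)}{1-q^{2s}z}\Bigr),\qquad
w(\psi_2)=q^{-2s-2}g_{3s+2}(S\xi_1).
\]
By Lemma \ref{shift},
\[
g_{3s+2}=U(r_{3s+1})\,\rho_{3s+1}\,g'_{3s+1}
=\frac{q^{2s+1}}{1-q^{-2s-1}}\,S(\Delta_sr_{3s}\,g'_{3s}).
\]
The value of $\Delta_sr_{3s}$ at $\xi_1$ is $-q^{2s}u/(1-q^{2s}z)$, so
$w(\psi_2)=-w(\psi_1)$.

(c) Put $N=2s+1$ and $\xi_2=t+q^{2s}z$. For $m=0$ both terms lie on
$[Q_s,Q_s,*]$, with coordinates $(q^Nz,q^{-N},t)$ and $(q^{-N},q^Nz,t)$.
By \eqref{values}, the scalar part of $EL^s\phi$ is
$f=S\bigl(g_{3s}(\xi_2)/(1-q^{-2s}/z)\bigr)$. Let $f'$ be that of $EL^s\phi'$.
Since $S\xi_2=q\xi_2$, Lemma \ref{shift} gives
\[
S\bigl(g_{3s}(\xi_2)\bigr)=(Ug_{3s})(\xi_2)
=q^{2s}(1-q^Nt)(1-q^Nz)\,g'_{3s}(\xi_2),
\]
whence $Sf=q^N(1-q^{N+1}t)(1-q^Nz)f'$. The scalar part of $E^2L^s\phi$ is thus
\[
\frac{Sf}{(1-q^N)(1-q^{N+1}t)}=-\frac{1-q^Nz}{1-q^{-N}}\,f'.
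\]
The residue of a simple vector is $1-x_1$ times its scalar part, so the two
residues cancel.

On the triples in the second row of \eqref{list} we have $x_3=t$ and
$x_1x_2=z$. There $E^2$ takes an $R$-line to an $R$-line, and the new
coordinates are $(S^2x_1/q,\,S^2x_2/q,\,t)$. By the table, it changes a residue
$\omega$ into
\[
S^2\Bigl(\frac{z\,\omega}{q(1-x_1)(1-x_2)(1-t/x_1)(1-t/x_2)}\Bigr).
\]
These rules are symmetric in $x_1,x_2$, so the cancellation persists for all
$m$.
\end{proof}

We can now prove the result of Jimbo, Miwa and Mukhin.

\begin{theorem}\label{main}
Let $v_\infty$ be given by \eqref{vinf}, and let $F=B+D+E$, $L=(C+D)DF$. For
every $k\ge1$, the solution of \eqref{diff} is
\[
\chi=\sum_{n,m,s\ge0}D^n\bigl(A^mB+CA^mB+E^{m+1}+CA^mDF+A^{m+1}DF\bigr)L^sv_\infty ,
\]
and every term of this series is defined.
\end{theorem}

\begin{proof}
By Lemma \ref{defined}, the terms are defined and their sum $Y\in V$ is
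regular. Put $\lambda=\sum_s\lambda_s$, $\nu=\sum_s\nu_s=DF\lambda$, and
\[
\alpha=\sum_{m\ge0}A^m(B\lambda+A\nu),\qquad
\gamma=\sum_{m\ge0}CA^m(B\lambda+\nu),\qquad
\varepsilon=\sum_{m\ge0}E^{m+1}\lambda .
\]
These definitions give
\begin{equation}\label{rec}
\begin{gathered}
Y=DY+\alpha+\gamma+\varepsilon,\qquad \lambda=v_\infty+(C+D)\nu,\\
\alpha=B\lambda+A(\alpha+\nu),\qquad \gamma=C(\alpha+\nu),\qquad
\varepsilon=E(\lambda+\varepsilon).
\end{gathered}
\end{equation}
We claim that the vectors
\[
Y_P=Y-F\lambda,\qquad Y_Q=Y-\lambda-\varepsilon,\qquad Y_R=Y-\nu-\alpha
\]
belong to $K_P$, $K_Q$, $K_R$ respectively. From \eqref{rec},
\begin{align*}
Y_P-DY_Q&=(A+C)(\alpha+\nu)+(D+E)\varepsilon,\\
Y_Q-DY_R&=(C+D)\alpha+(\alpha-v_\infty),\\
Y_R-DY_P&=\gamma+\varepsilon .
\end{align*}
The triples of $\varepsilon$ have $x_3=t$, so $c_B$ and $\theta_Q$ vanish on
them. Hence the first right hand side is in $K_P$, by \eqref{T5} and
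\eqref{T1} applied to each simple term. The triples of $\alpha$ have $x_1=1$,
so $\theta_R$ vanishes on them, and $(C+D)\alpha\in K_Q$ by \eqref{T3} and
$(*)$. By Lemma \ref{stable}, $\alpha-v_\infty$ is the sum of the vectors in
Lemma \ref{three}(a). So the second right hand side is in $K_Q$. The third is
the sum of the vectors in Lemma \ref{three}(b),(c), and is in $K_R$.

Corollary \ref{kernels} now gives $Y_J-D^3Y_J\in K_J$ for each $J$. Since
$Sc_D\in\fm$, we have $D^nY_J\to0$. Therefore
$Y_J=\sum_{n\ge0}D^{3n}(Y_J-D^3Y_J)\in K_J$, as claimed.

In particular $A,C$ kill $Y_R$, and $B,E$ kill $Y_Q$. Using $B\varepsilon=0$
and \eqref{rec}, we obtain
\[
(A+B+C+D+E)Y=(A+C)(\alpha+\nu)+(B+E)(\lambda+\varepsilon)+DY=Y .
\]
By Lemma \ref{split} this gives $\overline Y=MS\overline Y$.

Finally, set $z=0$. In all our triples $Q$ and $R$ are divisible by $z$. Once
one of $C,D,E$ has been applied, $P$ is divisible by $z$ as well and remains
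so. As $k\ge1$, such terms vanish at $z=0$. What is left is
$\sum_mA^mBv_\infty=v_\infty$, so by \eqref{euler}
\[
\overline Y_{i,l}\big|_{z=0}=\delta_{i,0}\delta_{l,0}
\sum_{n\ge1}\frac{(-1)^{n-1}q^{n(n-1)/2}}{(q)_\infty(q)_{n-1}}
=\delta_{i,0}\delta_{l,0}.
\]
Thus $\overline Y$ solves \eqref{diff}, and $\overline Y=\chi$ by Lemma
\ref{unique}.
\end{proof}

\end{document}
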